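\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{exm}[thm]{Example}

\newcommand{\cA}{\mathscr A}\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}\newcommand{\cS}{\mathscr S}
\newcommand{\cV}{\mathscr V}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}\newcommand{\ev}{\mathrm{ev}}
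\newcommand{\Cat}{\mathrm{Cat}}\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Mot}{\mathrm{Mot}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TCp}{\mathrm{TC}^{+}}\newcommand{\TDp}{\mathrm{TD}^{+}}
\newcommand{\TQp}{\mathrm{TQ}^{+}}\newcommand{\SI}{\Sigma^\infty_+}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bord}{Bord}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hyp}{Hyp}\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\GW}{GW}\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\THH}{THH}\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\Pin}{Pin}\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}

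\title[$\Delta\mathbf G$-homology and Real $K$-theory of representations]{Topological $\Delta\mathbf G$-homology and the\\ Real $K$-theory of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that positive topological dihedral homology is the universal character theory for self-dual representations of a ring spectrum with anti-involution, and that it computes their Hermitian $K$-theory once the coefficients are enlarged. Let $R$ be the endomorphism ring of the unit in a rigid symmetric monoidal stable $\infty$-category. We embed this category fully faithfully in another one, over which the higher Grothendieck--Witt groups of representations are the $R$-cohomology groups of dihedral homology. There the homotopy limit problem for Hermitian $K$-theory has a positive answer, with no completion. The result extends to twisted $G$-actions. For loop spaces with twisted $C_4$-action, it identifies the cohomology of positive topological quaternionic homology as the exact obstruction to the equivariant homotopy limit problem. The main ingredient is a form of Procesi's theorem on orthogonal invariants that holds over the sphere spectrum.
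\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Procesi \cite{Pro76} showed that, in characteristic zero, the conjugation invariants of a tuple of matrices are generated by traces of words. For the orthogonal and symplectic groups one also allows transposes, and a word then has the same trace as its transpose. Cyclic and dihedral homology are the derived forms of these two statements. This is visible in the homology of classical Lie algebras \cite{LP88} and in the representation homology of Berest--Khachatryan--Ramadoss \cite{BKR13}.

Angelini-Knoll--Merling--P\'eroux \cite{AKMP} lifted the homology of crossed simplicial groups to ring spectra with twisted $G$-action. Their positive theories include
\[
\TCp(A)=\THH(A)_{hS^1},\quad \TDp(A)=\THR(A)_{hO(2)},\quad \TQp(A)=\mathrm{THQ}(A)_{h\Pin(2)}.
\]
They ask whether there is a $G$-equivariant Real algebraic $K$-theory that their constructions could help to compute \cite[\S1.2]{AKMP}. A sequel \cite{ACGMP} raises the question of universal properties for these theories, and answers it for the symmetric and braid categories. This paper gives a universal property for $\TDp$, and exhibits coefficients over which equivariant Real $K$-theory is computed by dihedral and quaternionic homology.

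We fix some language. A \emph{rigid 2-ring} is a small, idempotent complete, stably symmetric monoidal $\infty$-category $\cC$ in which every object is dualizable. An \emph{extension} of $\cC$ is a fully faithful map of rigid 2-rings $\cC\to\cC'$. An extension leaves the $\mathbb E_\infty$-ring $R=\End(\one)$ unchanged. A \emph{representation} of a stable $\infty$-category $\cE$ is an exact functor $\cE\to\cC$. If $\cE$ has a duality, a representation is \emph{self-dual} when it is given the structure of a duality-preserving functor. For $\cE=\Perf(A)$, with $A$ a ring spectrum with anti-involution, this is an object of $\cC$ with an $A$-action and a compatible nondegenerate symmetric form. A self-dual representation has a \emph{character} $\TDp(\cE)\to R$, and our first result says that this character is universal.

\begin{thmx}[Theorems \ref{thm:procesi} and \ref{thm:extend}]\label{A}
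Let $\cE$ be a stable $\infty$-category with duality, and let $F(\cE)$ be the rigid 2-ring freely generated by a self-dual representation of $\cE$. The character of that representation induces an equivalence of $\mathbb E_\infty$-rings
\[
\Sym\bigl(\TDp(\cE)\bigr)\simeq \End_{F(\cE)}(\one).
\]
For any rigid 2-ring $\cC$, every map $\TDp(\cE)\to\End_\cC(\one)$ is the character of a self-dual representation in some extension of $\cC$.
\end{thmx}

The main theorem says that characters also classify representations up to stable equivalence, including all higher homotopies. We write $K$ for nonconnective $K$-theory and $k$ for its connective cover. We write $\GW$ and $L$ for Grothendieck--Witt theory and $L$-theory with respect to the symmetric Poincar\'e structure \cite{CDH1,CDH2}.

\begin{thmx}[Theorem \ref{thm:main}]\label{B}
Let $\cC$ be a rigid 2-ring with $R=\End(\one)$, and let $\kappa$ be an uncountable regular cardinal. There is an extension $\cC\to\cC^+$ with the following properties for every $\kappa$-compact $\cE$, where $\cA=\Fun(\cE,\cC^+)$.
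\begin{enumerate}
\item The character is an equivalence $K(\cA)\simeq\map(\TCp(\cE),R)$.
\item For every duality on $\cE$, the maps $\GW(\cA)\to k(\cA)^{hC_2}$ and $L(\cA)\to k(\cA)^{tC_2}$ are equivalences, and the character is an equivalence
\[
\tau_{\ge0}\GW(\cA)\simeq\tau_{\ge0}\map(\TDp(\cE),R).
\]
\end{enumerate}
In particular $\tau_{\ge0}\GW(\cC^+)\simeq\tau_{\ge0}R^{BO(2)}$.
\end{thmx}

The first assertion of (2) is a positive answer to Thomason's homotopy limit problem \cite{Tho83}. For fields and schemes, the known positive answers \cite{HKO11,BKSO15} need a bound on cohomological dimension and, in general, $2$-completion. For an arbitrary $\cC$, Theorem \ref{B} implies that a Grothendieck--Witt class in degree $\ge 0$ dies in an extension exactly when its character vanishes (Corollary \ref{cor:detect}).

The closest earlier work concerns the case without dualities. Barkan and Steinebrunner described the free rigid category on an enriched category in terms of $\TCp$; see \cite[Theorem 1.61]{Ram26a} and also \cite{Ram26b}. Ramzi \cite{Ram26a} uses that description and the circle-equivariant trace to show that chromatic redshift fails for rigid 2-rings. The oriented analogue of Theorem \ref{A} belongs to these authors, and we claim no originality for part (1) of Theorem \ref{B}. We prove it because part (2) needs it. Adjoining objects of prescribed dimension goes back to Deligne \cite{Del07}, and versal extensions with prescribed $K_0$-relations appear in work of Levy \cite{Lev23}. The new contributions are the dihedral theorem, part (2), and the equivariant results below. Part (2) needs its own argument, since $L$-theory is not a function of $K$-theory with its involution.

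For a category $\cA$ with twisted $G$-action, Definition \ref{def:KR} gives a spectrum $\KR^G(\cA)$ and a comparison map $\gamma\colon\KR^G(\cA)\to k(\cA)^{hG}$. This spectrum combines Hermitian $K$-theory with equivariant $K$-theory in the style of \cite{Mer17}. We compute it for representations in $\cC^+$ and every discrete group $G$ in Theorem \ref{thm:twisted}. The following special case gives quaternionic homology a $K$-theoretic meaning.

\begin{thmx}[Theorem \ref{thm:quat}]\label{C}
Let $q\colon C_4\to C_2$ be the quotient and let $X$ be a pointed connected $C_4$-space. Let $\cA=\Fun(X,\cC^+)$, for $\kappa$ large enough. There is a split fibre sequence
\[
\tau_{\ge0}\map\bigl(\TQp(\SI\Omega^qX),R\bigr)\longrightarrow\tau_{\ge0}\KR^{C_4}(\cA)\xrightarrow{\ \gamma\ }\tau_{\ge0}\bigl(k(\cA)^{hC_4}\bigr).
\]
\end{thmx}

\subsection{Outline}
Section \ref{sec:trace} sets up categories with duality and constructs the dihedral trace. In Section \ref{sec:free} we compute the mapping spectra of $F(\cE)$ and deduce that the character is the only obstruction to extending a representation. Section \ref{sec:main} proves Theorem \ref{B} by applying this to three extension problems and then using Karoubi induction. Section \ref{sec:twisted} treats twisted $G$-actions.

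\subsection{Scope}
Passing to an extension is essential. Already for $\cC=\Perf(\mathbb R)$, the signature is not determined by the character. Our results therefore do not compute the Real $K$-theory of a ring spectrum itself. We also use only Borel actions, so we do not construct the genuine $\Pin(2)$-spectrum or the cyclotomic structure anticipated in \cite[\S1.2]{AKMP}.

\section{The dihedral trace}\label{sec:trace}
In this section we fix conventions and construct the trace from which all characters are obtained. From now on, ``category'' means $\infty$-category, and $\map$ denotes a mapping spectrum.

\subsection{Categories with duality}
Let $\Cat$ be the category of small idempotent complete stable categories and exact functors. It is closed symmetric monoidal, with unit $\Sp^\omega$ and internal hom $\Fun$. The group $C_2$ acts on it symmetric monoidally by passing to opposites. A \emph{category with duality} is an object of $\Cat^D=\Cat^{hC_2}$; see \cite[\S7.2]{CDH1}.

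Limits, colimits, tensor products and internal homs in $\Cat^D$ are computed on underlying categories. The forgetful functor has left adjoint $\Hyp(\cB)=\cB\times\cB^\op$. We write $\cE^{[m]}$ for $\cE$ with its duality shifted by $\Sigma^m$. Shifting is tensoring with the invertible object $(\Sp^\omega)^{[m]}$, so
\begin{equation}\label{eq:shift}
\Fun(\cE,\cC)^{[m]}\simeq\Fun(\cE^{[-m]},\cC).
\end{equation}
Let $\Rig$ be the category of rigid 2-rings. Each rigid 2-ring carries the duality $x\mapsto x^\vee$, which corresponds to the symmetric bilinear functor $\map(x\otimes y,\one)$. This gives a functor $\Rig\to\Cat^D$.

\subsection{Positive cyclic and dihedral homology}
Let $\cS$ be a spectral category with object set $S$. Then $\TCp(\cS)$ is the colimit over $\Delta\mathbf C^\op$ of the cyclic bar construction
\[
[n]\longmapsto\bigoplus_{s_0,\dots,s_n\in S}\cS(s_0,s_1)\otimes\dots\otimes\cS(s_n,s_0).
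\]
Reflection of cyclic sets makes $\TCp$ coherently invariant under $\cS\mapsto\cS^\op$. The category $\Cat$ is the localization of spectral categories at the Morita equivalences \cite{BGT13,Hau15}, and $\TCp$ descends to a finitary localizing invariant on it \cite{BM12}. The $C_2$-invariance descends as well.

For $\cE\in\Cat^D$ we set $\TDp(\cE)=\TCp(\cE)_{hC_2}$. For a ring spectrum $A$ with anti-involution, $\TDp(\Perf A)$ is the colimit of the dihedral bar construction, which is the spectrum $\TDp(A)$ of \cite{AKMP}. Note that $\TDp(\Hyp\cB)\simeq\TCp(\cB)$.

\subsection{The trace}
For a set $S$, let $\Bord(S)$ be the category of oriented one-dimensional cobordisms with components labelled by $S$. By the cobordism hypothesis in dimension one \cite{Lur09,Har12}, it is the free symmetric monoidal category with duals on $S$. Orientation reversal is the involution of $\Bord(S)$ that exchanges each generator with its dual.

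A cobordism is a union of arcs and circles. Hence each mapping space in $\Bord(S)$ is the product of a finite set of matchings of boundary points with the space
\begin{equation}\label{eq:closed}
\Bord(S)(\emptyset,\emptyset)=\text{the free $\mathbb E_\infty$-space on }\textstyle\coprod_SB\!\Diff^+(S^1).
\end{equation}
In particular, a cobordism without circles lies in a contractible component. Suppose that a diagram in the homotopy category of $\Bord(S)$, indexed by an ordinary category or operad, involves only such cobordisms. Then it lifts uniquely to $\Bord(S)$, because $\Bord(S)\to h\!\Bord(S)$ becomes an equivalence when pulled back along the diagram. Uniqueness makes these lifts natural in $S$ and compatible with orientation reversal.

\begin{const}[The dihedral trace]\label{const:trace}
The objects $H(s,t)=s^\vee\otimes t$ form a category enriched in $\Bord(S)$, with composition given by evaluation. Orientation reversal carries it to its opposite. Each term
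\[
H(s_0,s_1)\otimes\dots\otimes H(s_n,s_0)
\]
of its cyclic bar construction has a cobordism to $\emptyset$, consisting of the $n+1$ arcs that join consecutive factors. Up to isotopy, these cobordisms are preserved by the cyclic structure maps, by maps of sets $S$, and by reversal. They contain no circles, so they assemble uniquely into a cocone with the same naturality.

Now let $\cC\in\Rig$, and let a map $S\to\cC^\simeq$ be given. Apply the lax symmetric monoidal functor
\[
\Bord(S)\longrightarrow\cC\xrightarrow{\ \map(\one,-)\ }\Sp.
\]
It takes $H$ to the full spectral subcategory $\cC|_S$, and it takes the cocone to a map $\TCp(\cC|_S)\to\End(\one)$.

The colimit of $\TCp(\cC|_S)$ over all $S\to\cC^\simeq$ is $\TCp(\cC)$. Indeed, fix a set $S_0$ that generates $\cC$. The natural maps $S\to S\sqcup S_0\leftarrow S_0$ show that the generating sets are cofinal and form a weakly contractible category. On them the functor is constant, by Morita invariance. The group $C_2$ acts on the indexing category by dualizing. So we obtain a $C_2$-invariant map $\TCp(\cC)\to\End(\one)$, or equivalently a map
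\[
\tr\colon\TDp(\cC)\longrightarrow\End(\one),
\]
natural in $\cC\in\Rig$. It sends the class of an endomorphism to its usual trace.
\end{const}

\begin{defin}
The \emph{character} of a map $\rho\colon\cE\to\cC$ in $\Cat^D$ is $\chi_\rho=\tr\circ\TDp(\rho)$. The character $\TCp(\cE)\to\End(\one)$ of an exact functor without dualities is defined in the same way.
\end{defin}

\section{The universal self-dual representation}\label{sec:free}
We construct $F(\cE)$ as modules over a commutative algebra in a linearized cobordism category, and then compute its mapping spectra. The duality is recorded by a \emph{free} involution on a set of generators, so only oriented cobordisms are needed.

\subsection{Construction}
Let $T$ be a set, and let $S=T\sqcup DT$ with its free involution $D$. Let $C_2$ act on the category of spectral categories with object set $S$ by $\cS^\dagger(s,t)=\cS(Dt,Ds)$, and write $\cQ$ for the homotopy fixed points.

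For $\cE\in\Cat^D$, a map $T\to\cE^\simeq$ extends uniquely to an equivariant map from $S$, and so gives an object $\cE|_S\in\cQ$. This functor has left adjoint $\cS\mapsto\Perf(\cS)$, obtained by taking fixed points of the usual adjunction. If $S$ generates $\cE$, then $\Perf(\cE|_S)\simeq\cE$.

\begin{const}\label{const:F}
Let $\cV=\Fun(\Bord(T)^\op,\Sp)$ with Day convolution. Its compact objects form the free rigid 2-ring on $T$. We regard $S$ as a set of objects of $\cV$, with $Dt=t^\vee$. The functor
\[
\CAlg(\cV)\longrightarrow\cQ,\qquad B\longmapsto\Mod_B(\cV)^\omega|_S,
\]
has mapping spectra $\map_\cV(\one,s^\vee\otimes t\otimes B)$. It therefore preserves limits and filtered colimits, and it has a left adjoint $\cO$. For $\cE=\Perf(\cS)$ we set
\[
F(\cE)=\Mod_{\cO(\cS)}(\cV)^\omega,\qquad\Gamma(\cE)=\End_{F(\cE)}(\one).
\]
\end{const}

To check the universal property, let $T\to\cC^\simeq$ be a map to a rigid 2-ring. It induces $g\colon\cV\to\Ind\cC$, with right adjoint $g_*$. Then $\cC|_S\simeq\Mod_{g_*\one}(\cV)^\omega|_S$. So maps $\cS\to\cC|_S$ correspond to maps $\cO(\cS)\to g_*\one$, and these correspond to maps $F(\cE)\to\cC$ under $\cV^\omega$. Hence $F$ is left adjoint to $\Rig\to\Cat^D$. By construction, tensor products of objects of $\cE$ generate $F(\cE)$ as a thick subcategory.

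\subsection{Traces and matchings}
The character of $\cE\to F(\cE)$ gives a map of $\mathbb E_\infty$-rings $\Sym(\TDp\cE)\to\Gamma(\cE)$. For $x,y\in\cE$ we also have a map $\cE(Dx,y)\to\map_{F(\cE)}(\one,x\otimes y)$. Multiplying these gives the map in the next theorem.

\begin{thm}\label{thm:procesi}
For $\cE\in\Cat^D$ and $x_1,\dots,x_r\in\cE$, the map
\begin{equation}\label{eq:procesi}
\Sym(\TDp\cE)\otimes\bigoplus_{\pi}\ \bigotimes_{\{i<j\}\in\pi}\cE(Dx_i,x_j)\longrightarrow\map_{F(\cE)}(\one,x_1\otimes\dots\otimes x_r)
\end{equation}
is an equivalence. Here $\pi$ runs over the perfect matchings of $\{1,\dots,r\}$. In particular, $\Sym(\TDp\cE)\simeq\Gamma(\cE)$.
\end{thm}

\begin{proof}
Choose $T$ so that $S$ generates $\cE$ and contains the $x_i$. We prove the statement for $\Perf(\cS)$, for every $\cS\in\cQ$.

\emph{Step 1: reduction to free objects.} The forgetful functor $\cQ\to\Fun(S\times S,\Sp)$ is conservative and preserves limits and sifted colimits. So the source of \eqref{eq:procesi} preserves sifted colimits in $\cS$. The target is $\map_\cV(\one,x_1\otimes\dots\otimes x_r\otimes\cO(\cS))$. It preserves sifted colimits because $\cO$ is a left adjoint and $\one$ is compact.

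By the monadic bar resolution, we may assume that $\cS=\cS_M$ is the free object on a matrix of spectra $M\in\Fun(S\times S,\Sp)$. Its underlying spectral category is free on $M\oplus M^\dagger$. By adjunction,
\begin{equation}\label{eq:Ofree}
\cO(\cS_M)\simeq\Sym_\cV\Bigl(\bigoplus_{s,t}M(s,t)\otimes s\otimes t^\vee\Bigr).
\end{equation}

\emph{Step 2: the case $M=0$, $r=0$.} Here $\TCp(\cS_0)=\bigoplus_S\SI|\Delta\mathbf C|$, and $C_2$ permutes the summands freely. So $\TDp(\cS_0)=\bigoplus_T\SI|\Delta\mathbf C|$. By \eqref{eq:closed}, it suffices to show that the map of spaces
\[
BS^1\simeq|\Delta\mathbf C|\longrightarrow B\!\Diff^+(S^1)\simeq BS^1
\]
given by Construction \ref{const:trace} is an equivalence. Let $d$ be its degree on $\pi_2$.

Restrict to $B\mathrm{Aut}([n])=BC_{n+1}$, which maps to $|\Delta\mathbf C|$ by the standard inclusion. The restricted map classifies a circle built from $n+1$ unit arcs and $n+1$ closing arcs, with the generator of $C_{n+1}$ rotating it by one step. Thus $d\equiv\pm1\pmod{n+1}$ for all $n$, and so $d=\pm1$. We write $\Gamma_0$ for the resulting ring $\Sym(\TDp\cS_0)\simeq\SI\Bord(T)(\emptyset,\emptyset)$.

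\emph{Step 3: reduction to cross effects.} All our constructions make sense with $\mathbb N$-graded spectra in place of spectra. Placing $M$ in weight one shows that \eqref{eq:procesi} is the direct sum of its weight $n$ parts, for $n\ge0$.

In weight $n$, both sides are $n$-homogeneous functors of $M$ that preserve filtered colimits. For the target this follows from \eqref{eq:Ofree}. For the source it follows from the standard formula for a free category, which gives the weight $n\ge1$ part of $\TCp(\cS_M)$ as
\begin{equation}\label{eq:words}
\Bigl(\bigoplus_{s_1,\dots,s_n}(M\oplus M^\dagger)(s_1,s_2)\otimes\dots\otimes(M\oplus M^\dagger)(s_n,s_1)\Bigr)_{hC_n}.
\end{equation}
A map of $n$-homogeneous functors is an equivalence if it is one on $n$-th cross effects \cite[\S6.1.4]{HA}. These cross effects preserve colimits in each variable. So we may take $M$ to be a sum of $n$ copies of the sphere spectrum, indexed by distinct edges $e_i\colon s_i\to t_i$, and consider only the part that is linear in each $e_i$.

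\emph{Step 4: comparison of bases.} Write $e_i^\dagger\colon Dt_i\to Ds_i$ for the transposed edges. By \eqref{eq:words}, the multilinear part of $\TCp(\cS_M)$ in a nonempty set of edges is free on the cyclic words that use each of those edges once, as $e_i$ or as $e_i^\dagger$. Transposition acts freely on these words. Hence the multilinear part of the source of \eqref{eq:procesi} is a free $\Gamma_0$-module. A basis element consists of
\begin{enumerate}
\item[(a)] a perfect matching $\pi$ of $\{1,\dots,r\}$,
\item[(b)] a possibly empty path from $Dx_i$ to $x_j$, for each $\{i<j\}\in\pi$, and
\item[(c)] a set of nonempty cyclic words, each taken up to transposition,
\end{enumerate}
such that each of the $n$ edges is used exactly once in total.

By \eqref{eq:Ofree}, the multilinear part of the target is
\[
\SI\Bord(T)\bigl(\emptyset,\ x_1\otimes\dots\otimes x_r\otimes\textstyle\bigotimes_{i=1}^n(s_i\otimes Dt_i)\bigr).
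\]
This is the free $\Gamma_0$-module on the matchings of the $r+2n$ displayed points in which matched points have labels $s$ and $Ds$, for some $s\in S$.

Given such a matching, also join the two points $s_i$ and $Dt_i$ for each $i$. The result is a one-manifold with boundary $\{1,\dots,r\}$. Read $e_i$ when passing from $s_i$ to $Dt_i$, and read $e_i^\dagger$ when passing the other way. The intervals then give the data (a) and (b), and the circles give (c). This is a bijection between the two bases.

In $F(\Perf\cS_M)$, an edge is represented by two coevaluation arcs. Composition joins arcs, duality reverses them, and the trace closes a word into a circle. So the $\Gamma_0$-linear map \eqref{eq:procesi} sends each basis element to the corresponding one, and it is an equivalence.
\end{proof}

\subsection{Extending representations}
The next result is our tool for building extensions of a rigid 2-ring.

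\begin{thm}\label{thm:extend}
Let $\cC$ be a rigid 2-ring with $R=\End(\one)$. Let $\cE\to\cE'$ be a fully faithful map in $\Cat^D$, and let $\rho\colon\cE\to\cC$ be a map in $\Cat^D$. Suppose that $\tau\colon\TDp(\cE')\to R$ restricts to $\chi_\rho$ up to homotopy. Then there are an extension $\cC\to\cC'$ and a map $\rho'\colon\cE'\to\cC'$ in $\Cat^D$ that extends $\rho$ and has character $\tau$.

The same holds without dualities, with $\TCp$ in place of $\TDp$.
\end{thm}

\begin{proof}
Write $\Gamma=\Gamma(\cE)$ and $\Gamma'=\Gamma(\cE')$, and form the pushout of rigid 2-rings
\[
\cP=F(\cE)\otimes_{\Perf(\Gamma)}\Perf(\Gamma').
\]
For $x,y\in F(\cE)$ we have $\map_\cP(x,y)\simeq\map_{F(\cE)}(x,y)\otimes_\Gamma\Gamma'$. Apply Theorem \ref{thm:procesi} to both $\cE$ and $\cE'$. Since $\cE\to\cE'$ is fully faithful, the functor $j\colon\cP\to F(\cE')$ is an equivalence on maps from $\one$ to tensor products of objects of $\cE$. These products generate $\cP$ and are closed under duals and tensor products. So $j$ is fully faithful.

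The representation $\rho$ gives a map $F(\cE)\to\cC$. The induced ring map $\Gamma\to R$ is the free extension of $\chi_\rho$. Since $\Gamma'\simeq\Sym(\TDp\cE')$, the map $\tau$ and a choice of homotopy extend it to $\Gamma'\to R$. This defines a map $\cP\to\cC$, and we put
\[
\cC'=\cC\otimes_\cP F(\cE').
\]
By rigidity, the right adjoint of $\Ind(j)$ preserves colimits and is $\Ind(\cP)$-linear. The adjunction therefore base changes along $\Ind(\cP)\to\Ind(\cC)$. Its unit is an equivalence before base change, hence also after. Thus $\cC\to\cC'$ is fully faithful.

Let $\rho'$ be the composite $\cE'\to F(\cE')\to\cC'$. It extends $\rho$. The map $\Gamma'\to\End_{\cC'}(\one)\simeq R$ is the one induced by $\cP\to\cC$, so the character of $\rho'$ is $\tau$.

For the last statement, apply the first to $\Hyp(\cE)\to\Hyp(\cE')$.
\end{proof}

Taking $\cE=0$ completes the proof of Theorem \ref{A}.

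\section{Hermitian $K$-theory of representations}\label{sec:main}
We first recall the facts about motives and Hermitian $K$-theory that we use. We then promote the character to a map of spectra and prove Theorem \ref{B}.

\subsection{Recollections}
Let $U\colon\Cat\to\Mot$ be the universal finitary localizing invariant. It is symmetric monoidal, its target is presentable and stable, and $K\simeq\map(U\Sp^\omega,U(-))$ by \cite{BGT13}. A \emph{motivic equivalence} is a functor inverted by $U$. Ramzi--Sosnilo--Winges \cite[Theorem 1.5, Remark 2.3, Proposition 2.8]{RSW25} prove that $\Mot$ is the localization of $\Cat$ at these functors, and that the fully faithful functors are the cofibrations of a category of cofibrant objects. We use two consequences.
\begin{enumerate}
\item[(M1)] Every map $U\cA\to M$ in $\Mot$ is homotopic to a composite $U\cA\to U\cD\simeq M$, where $\cA\to\cD$ is fully faithful.
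\item[(M2)] In $\Cat$, any pushout of a fully faithful functor is fully faithful. The pushout of a motivic equivalence along a fully faithful functor is a motivic equivalence.
\end{enumerate}

We give each $\cA\in\Cat^D$ the Poincar\'e structure $x\mapsto\map(x,Dx)^{hC_2}$. The following facts are from \cite[\S2]{CDH1} and \cite[\S\S3--4]{CDH2}.
\begin{enumerate}
\item[(H1)] The space of Poincar\'e objects is $(\cA^\simeq)^{hC_2}\simeq\Map_{\Cat^D}(\Sp^\omega,\cA)$. The group $\GW_0(\cA)$ is the quotient of the monoid of Poincar\'e objects by the relation that identifies a metabolic object with the hyperbolic object on its Lagrangian. In particular, every class is represented by a Poincar\'e object.
\item[(H2)] There is a natural cartesian square
\[
\begin{tikzcd}[row sep=small]
\GW(\cA)\ar[r]\ar[d]&L(\cA)\ar[d]\\
k(\cA)^{hC_2}\ar[r]&k(\cA)^{tC_2}.
\end{tikzcd}
\]
On Poincar\'e objects, the left map is induced by $\cA^\simeq\to\Omega^\infty k(\cA)$.
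\item[(H3)] The arrow category of $\cA$ has a duality, and with it is denoted $\Met(\cA)$. There is a sequence $\cA^{[-1]}\to\Met(\cA)\to\cA$ in $\Cat^D$ whose first functor is fully faithful. All four functors in (H2) take it to a fibre sequence. Both $L$ and $k^{tC_2}$ vanish on $\Met(\cA)$.
\item[(H4)] There is a map $\Hyp(\cA)\to\Met(\cA)$ in $\Cat^D$, given by $(x,y)\mapsto(x\to x\oplus Dy)$, that induces an equivalence on $\GW$. Moreover, $\GW(\Hyp\cB)\simeq k(\cB)$.
\end{enumerate}
The functor in (H4) is a motivic equivalence. Indeed, taking source and cofibre gives a motivic equivalence $\Met(\cA)\to\cA\times\cA$ by additivity, and the composite is an equivalence of categories.

\subsection{The character map}
By its universal property, $\Mot$ has a symmetric monoidal $C_2$-action for which $U$ is equivariant. The resulting action on $k(\cA)$ is the one in (H2), since both are the unique extension of the action on cores along the universal map $\cA^\simeq\to\Omega^\infty k(\cA)$.

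\begin{const}\label{const:ch}
Let $\cC$ be a rigid 2-ring with $R=\End(\one)$. The invariant $\TCp$ induces a $C_2$-invariant, colimit-preserving functor $\Mot\to\Sp$. Let $M_R\in\Mot^{hC_2}$ be the value of its right adjoint on $R$. The trace is adjoint to an equivariant map $U\cC\to M_R$.

For $\cE\in\Cat$, put $\cA=\Fun(\cE,\cC)$, and let $M_\cE$ be the internal hom from $U\cE$ to $M_R$. Evaluation $\cA\otimes\cE\to\cC$ gives a map $U\cA\to M_\cE$. Applying $\map(U\Sp^\omega,-)$ yields
\[
\ch\colon K(\cA)\longrightarrow N(\cE):=\map(\TCp(\cE),R).
\]
This is a $C_2$-equivariant natural transformation in $\cE$, and it is compatible with extensions of $\cC$. If $\cE$ has a duality, we also write $\ch$ for the composite
\[
\GW(\cA)\longrightarrow k(\cA)^{hC_2}\longrightarrow N(\cE)^{hC_2}\simeq\map(\TDp(\cE),R).
\]
A Poincar\'e object of $\cA$ is a self-dual representation $\rho$, and $\ch[\rho]=\chi_\rho$ by (H1) and (H2).
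\end{const}

\subsection{Three extension problems}
In this subsection, $\cA=\Fun(\cE,\cC)$, and $\cA'=\Fun(\cE,\cC')$ for an extension $\cC'$. The target $N(\cE)$ is the same for $\cC$ and $\cC'$.

\begin{lem}\label{lem:K}
For each $\cE\in\Cat$ there is an extension $\cC'$ such that $K_*(\cA')\to\pi_*N(\cE)$ is surjective and the kernel of $K_*(\cA)\to\pi_*N(\cE)$ maps to zero in $K_*(\cA')$.
\end{lem}

\begin{proof}
By (M1), the map $U\cA\to M_\cE$ factors as $U\cA\to U\cD\simeq M_\cE$, with $\cA\to\cD$ fully faithful. This equivalence is adjoint to a map $\tau\colon\TCp(\cD\otimes\cE)\to R$, which extends the character of the evaluation functor $\cA\otimes\cE\to\cC$.

The functor $\cA\otimes\cE\to\cD\otimes\cE$ is fully faithful. So Theorem \ref{thm:extend} gives an extension $\cC'$ and a functor $\cD\otimes\cE\to\cC'$ that extends evaluation and has character $\tau$. Its adjoint $\cD\to\cA'$ extends $\cA\to\cA'$. In the sequence
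\[
K(\cA)\longrightarrow K(\cD)\longrightarrow K(\cA')\xrightarrow{\ \ch\ }N(\cE),
\]
the composite $K(\cD)\to N(\cE)$ is induced by $U\cD\simeq M_\cE$, so it is an equivalence. Both claims follow.
\end{proof}

\begin{lem}\label{lem:surj}
Let $\cE\in\Cat^D$ and $y\in\pi_0N(\cE)^{hC_2}$. There is an extension $\cC'$ such that $y$ lies in the image of $\GW_0(\cA')$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:extend} to $0\to\cE$, with $\tau=y$.
\end{proof}

For the third problem we need a category in which the universal Poincar\'e object is trivial and which contributes no new traces.

\begin{lem}\label{lem:cone}
There is a fully faithful map $\Sp^\omega\to\cB$ in $\Cat^D$ such that $U\cB\simeq0$ and the map $\GW_0(\Sp^\omega)\to\GW_0(\cB)$ is zero.
\end{lem}

\begin{proof}
Let $\Sp^{\aleph_1}$ be the category of $\aleph_1$-compact spectra. It has countable sums, so its motive and its $K_0$ vanish. Put $\mathscr M=\Met((\Sp^\omega)^{[1]})$, and form the pushout in $\Cat^D$
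\[
\begin{tikzcd}[row sep=small]
\Hyp(\Sp^\omega)\ar[r]\ar[d]&\Hyp(\Sp^{\aleph_1})\ar[d]\\
\mathscr M\ar[r]&\cB,
\end{tikzcd}
\]
where the left map is the one in (H4). The top map is fully faithful and the left map is a motivic equivalence. By (M2), the bottom map is fully faithful and $U\cB\simeq U\Hyp(\Sp^{\aleph_1})\simeq0$.

By (H4), the left map is an isomorphism on $\GW_0$, and $\GW_0(\Hyp\Sp^{\aleph_1})=0$. So $\GW_0(\mathscr M)\to\GW_0(\cB)$ is zero. Now precompose with the fully faithful map $\Sp^\omega\to\mathscr M$ of (H3).
\end{proof}

\begin{lem}\label{lem:inj}
Let $\cE\in\Cat^D$, and let $x\in\GW_0(\cA)$ satisfy $\ch(x)=0$. There is an extension $\cC'$ such that $x$ maps to zero in $\GW_0(\cA')$.
\end{lem}

\begin{proof}
By (H1), $x$ is the class of a self-dual representation $\rho\colon\cE\to\cC$, and $\chi_\rho$ is null. Let $\cB$ be as in Lemma \ref{lem:cone}. Then $\cE\to\cB\otimes\cE$ is fully faithful. Also $\TDp(\cB\otimes\cE)\simeq0$, because $U(\cB\otimes\cE)\simeq U\cB\otimes U\cE\simeq0$.

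So $\chi_\rho$ extends to $\TDp(\cB\otimes\cE)$, and Theorem \ref{thm:extend} extends $\rho$ to a map $\cB\otimes\cE\to\cC'$. By adjunction, the map $\Sp^\omega\to\cA'$ classifying $\rho$ factors through $\cB$ in $\Cat^D$. The image of $x$ therefore vanishes.
\end{proof}

\subsection{The main theorem}
We now solve all of these problems at once. Grothendieck--Witt groups in other degrees are then reached by shifting the duality, following Karoubi \cite{Kar80}.

\begin{lem}[Karoubi induction]\label{lem:karoubi}
Let $\cA\in\Cat^D$. Suppose that $\GW_0(\cA^{[m]})\to\pi_0k(\cA^{[m]})^{hC_2}$ is bijective for all $m\in\mathbb Z$. Then both vertical maps in \textup{(H2)} are equivalences.
\end{lem}

\begin{proof}
Let $\Phi_m$ be the common fibre of the vertical maps for $\cA^{[m]}$. By (H3), these maps are equivalences on $\Met(\cA^{[m]})$, and $\Phi_m\simeq\Sigma\Phi_{m-1}$. For $X=\GW$ and for $X=k^{hC_2}$, there is an exact sequence
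\[
\pi_1X(\Met\cA^{[m]})\to\pi_1X(\cA^{[m]})\to\pi_0X(\cA^{[m-1]})\to\pi_0X(\Met\cA^{[m]}).
\]
The comparison map is bijective on the first, third and fourth terms, so it is surjective on the second. It is also injective on $\pi_0X(\cA^{[m]})$. Hence $\pi_0\Phi_m=0$ for all $m$. It follows that $\pi_j\Phi_0\cong\pi_0\Phi_{-j}=0$ for all $j$.
\end{proof}

\begin{thm}\label{thm:main}
Theorem \ref{B} holds.
\end{thm}

\begin{proof}
Up to equivalence, there is only a set of $\kappa$-compact categories and of dualities on them. So, for a given $\cC$, there is only a set of instances of Lemmas \ref{lem:K}, \ref{lem:surj} and \ref{lem:inj} with $\cE$ $\kappa$-compact. Each instance remains an instance after passing to an extension. Well-order them and apply the lemmas in turn, taking unions at limit stages. This gives an extension $\cC\to\cC_1$ that solves all of them.

Repeat this to obtain a continuous chain of extensions $(\cC_\alpha)_{\alpha<\kappa}$, and let $\cC^+$ be its union. If $\cE$ is $\kappa$-compact, then $\cA=\Fun(\cE,\cC^+)$ is the union of the full subcategories $\Fun(\cE,\cC_\alpha)$. The functor $K$ preserves this union, and so does $\GW_0$, by the presentation in (H1).

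Every class in the kernel of $\ch$ is therefore defined at some stage and dies at the next. Every class in the target is already hit at the first stage. Thus $\ch\colon K(\cA)\to N(\cE)$ is an equivalence, which is (1). In the same way, for every duality on $\cE$, the map
\[
\GW_0(\cA)\longrightarrow\pi_0N(\cE)^{hC_2}
\]
is bijective.

By (1), $k(\cA)\simeq\tau_{\ge0}N(\cE)$ as spectra with $C_2$-action. Hence $k(\cA)^{hC_2}\to N(\cE)^{hC_2}$ is an equivalence on connective covers, and $\GW_0(\cA)\to\pi_0k(\cA)^{hC_2}$ is bijective. The same applies to every $\cE^{[-m]}$, and so to every $\cA^{[m]}$ by \eqref{eq:shift}. Lemma \ref{lem:karoubi} now gives (2).

For the final statement take $\cE=\Sp^\omega$, for which $\TDp(\cE)\simeq\SI BO(2)$.
\end{proof}

\begin{cor}\label{cor:detect}
Let $\cC$ be any rigid 2-ring, let $\cE\in\Cat^D$, and let $m\ge0$. A class in $\GW_m(\Fun(\cE,\cC))$ vanishes in some extension of $\cC$ if and only if its character in $R^{-m}(\TDp\cE)$ is zero.
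\end{cor}

\begin{proof}
Extensions preserve characters, which gives one implication. For the other, use $\cC^+$ with $\kappa$ large enough that $\cE$ is $\kappa$-compact.
\end{proof}

\begin{exm}
Let $R$ be an ordinary commutative ring and $\cC=\Perf(R)$. Then $k(\cC^+)\simeq\tau_{\ge0}R^{BS^1}\simeq R$, with trivial $C_2$-action. Therefore
\[
\GW(\cC^+)\simeq R^{hC_2},\qquad L(\cC^+)\simeq R^{tC_2}.
\]
So dimension is an isomorphism $\GW_0(\cC^+)\cong R$, and the Witt group is $R/2$. For $R=\mathbb R$, every real quadratic form becomes Witt trivial in $\cC^+$, although no new morphisms between real vector spaces have been added.
\end{exm}

\section{Twisted $G$-actions and quaternionic homology}\label{sec:twisted}
Let $G$ be a discrete group with parity $\varphi\colon G\to C_2$, and let $G^\ev=\ker\varphi$. We deduce the equivariant form of Theorem \ref{B} and make it explicit for spaces with $G$-action. Throughout, $\cC^+$ is as in that theorem, and $\kappa$ is large enough that $|G|<\kappa$ and the categories being represented are $\kappa$-compact.

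\subsection{Equivariant Real $K$-theory}
Let $G$ act on $\Cat$ through $\varphi$. As in \cite[\S3]{AKMP}, a category with \emph{twisted $G$-action} is a homotopy fixed point for this action. Its limit and colimit over $BG^\ev$ inherit dualities when $\varphi$ is surjective. A rigid 2-ring has a twisted $G$-action through its duality. So if $\cE$ has a twisted $G$-action, then $\Fun(\cE,\cC)$ has one too.

\begin{defin}\label{def:KR}
For a category $\cA$ with twisted $G$-action, set
\[
\KR^G(\cA)=\begin{cases}\GW(\cA^{hG^\ev})&\text{if $\varphi$ is surjective,}\\ k(\cA^{hG})&\text{if $\varphi$ is trivial.}\end{cases}
\]
Let $\gamma$ be the composite $\KR^G(\cA)\to k(\cA^{hG^\ev})^{h(G/G^\ev)}\to k(\cA)^{hG}$. For $\cE$ with twisted $G$-action, set
\[
\mathrm T_G^+(\cE)=\TCp(\cE_{hG^\ev})_{h(G/G^\ev)},
\]
and let $\alpha\colon\TCp(\cE)_{hG}\to\mathrm T_G^+(\cE)$ be the map induced by $\cE\to\cE_{hG^\ev}$.
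\end{defin}

If $\cE=\Perf(A)$ for a ring spectrum $A$ with twisted $G$-action, then $\cE_{hG^\ev}$ is the category of perfect modules over the crossed product $A\rtimes G^\ev$. Thus $\mathrm T_G^+(\cE)$ is the positive dihedral or cyclic homology of that crossed product, according to whether $\varphi$ is surjective or trivial.

\begin{thm}\label{thm:twisted}
Let $\cE$ have a twisted $G$-action, and let $\cA=\Fun(\cE,\cC^+)$. On connective covers, the character identifies $\gamma\colon\KR^G(\cA)\to k(\cA)^{hG}$ with
\[
\alpha^*\colon\map(\mathrm T_G^+(\cE),R)\longrightarrow\map(\TCp(\cE)_{hG},R).
\]
\end{thm}

\begin{proof}
We have $\cA^{hG^\ev}\simeq\Fun(\cE_{hG^\ev},\cC^+)$, compatibly with dualities. The category $\cE_{hG^\ev}$ is $\kappa$-compact, since it is a $\kappa$-small colimit of $\kappa$-compact objects. Theorem \ref{B} for $\cE_{hG^\ev}$ identifies the source of $\gamma$. Part (1) for $\cE$ identifies the target, because $\ch$ is equivariant. The maps agree because $\ch$ is a $C_2$-equivariant natural transformation in $\cE$.
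\end{proof}

\subsection{Twisted free loop spaces}
For a space $X$, let $\cE_X$ be the free object of $\Cat$ on the $\infty$-groupoid $X$. Then $\Fun(\cE_X,\cC)=\Fun(X,\cC)$ is the category of local systems on $X$. The functor $X\mapsto\cE_X$ preserves colimits. It also takes $G$-actions to twisted $G$-actions, since passing to opposites acts trivially on spaces.

There is a natural equivalence $\TCp(\cE_X)\simeq\SI(\cL X)_{hS^1}$, under which $C_2$ acts by reflecting loops; see \cite{Goo85}, \cite{DMPR21} and \cite[\S5]{AKMP}. For a $G$-space $X$ we therefore have $\mathrm T_G^+(\cE_X)\simeq\SI\Circ_G(X)$, where
\[
\Circ_G(X)=\begin{cases}\cL(X_{hG^\ev})_{hO(2)}&\text{if $\varphi$ is surjective,}\\ \cL(X_{hG})_{hS^1}&\text{if $\varphi$ is trivial.}\end{cases}
\]
In both cases, $\Circ_G(X)$ is the moduli space of the following data:
\begin{enumerate}
\item a circle $C$ and a principal $G$-bundle $P\to C$;
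\item an orientation of $P$ on which $G$ acts through $\varphi$;
\item a $G$-map $P\to X$.
\end{enumerate}
The holonomy of $P$ lies in $G^\ev$. Since $G$ is discrete, the fibre of $\cL(X_{hG^\ev})\to\cL BG^\ev$ over a constant loop is $\cL X$, and the component of that loop is $BG^\ev$. Hence $\alpha$ is the inclusion of the components of $\Circ_G(X)$ on which the holonomy is trivial.

\begin{cor}\label{cor:hlp}
Suppose that $R\neq0$. The map $\gamma\colon\KR^G(\cC^+)\to k(\cC^+)^{hG}$ is an equivalence on connective covers if and only if $G^\ev$ is trivial.
\end{cor}

\begin{proof}
Take $X$ to be a point. If $G^\ev$ is trivial, then $\alpha$ is an equivalence. Otherwise $\alpha$ misses a component of $\Circ_G(X)$, and that component contributes a summand $\pi_0R$ to the kernel of $\pi_0\gamma$.
\end{proof}

\begin{thm}\label{thm:quat}
Theorem \ref{C} holds.
\end{thm}

\begin{proof}
Here $G^\ev=\{\pm1\}$, so there is exactly one nontrivial holonomy. A model for the corresponding bundle is $P=\Pin(2)\subset\mathbb H$, with $C_4=\langle j\rangle$ acting on the left. Orient $P$ by the vector field that generates left multiplication by $e^{i\theta}$. Left multiplication by $j$ reverses this orientation, and right translations preserve it.

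Right translation gives a map from $\Pin(2)$ to the automorphism group of the data (1) and (2). That automorphism group is an extension of $\Diff(S^1)\simeq O(2)$ by $\{\pm1\}$. The map is the identity on $\{\pm1\}$, and it induces the standard action of $\Pin(2)/\{\pm1\}=O(2)$ on the circle $C_4\backslash\Pin(2)$. So it is a homotopy equivalence.

The components of $\Circ_{C_4}(X)$ with nontrivial holonomy thus form the space
\[
\Map^{C_4}(\Pin(2),X)_{h\Pin(2)}.
\]
By \cite[Theorem B]{AKMP}, there is a $\Pin(2)$-equivariant equivalence
\[
\mathrm{THQ}(\SI\Omega^qX)\simeq\SI\Map^{C_4}(\Pin(2),X).
\]
Taking homotopy orbits gives a splitting
\[
\mathrm T^+_{C_4}(\cE_X)\simeq\TCp(\cE_X)_{hC_4}\oplus\TQp(\SI\Omega^qX),
\]
in which $\alpha$ is the inclusion of the first summand. Now apply Theorem \ref{thm:twisted}.
\end{proof}

We end with a chromatic consequence. For $\mathbb E_\infty$-rings, algebraic $K$-theory raises height by one \cite{BSY22}. Ramzi \cite{Ram26a} showed that this fails for rigid 2-rings. Our computation shows that a single rigid 2-ring can fail to shift for all countable groups with parity at once.

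\begin{cor}
Let $n\ge1$, let $E_n$ be Morava $E$-theory at any prime, and let $\cC=\Perf(E_n)$. For every countable group $G$ with parity, $\KR^G(\cC^+)$ is $T(m)$-acyclic for all $m>n$, and it is not $T(n)$-acyclic.
\end{cor}

\begin{proof}
Spectra that are bounded above are $T(m)$-acyclic for $m\ge1$. By Theorem \ref{thm:twisted}, we may therefore replace $\KR^G(\cC^+)$ by $\map(\SI\Circ_G(\ast),E_n)$. This is an $E_n$-module that has $E_n$ as a retract, and both claims follow.
\end{proof}

\end{document}
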